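# A pigeonhole proof that demonic join semigroups are not finitely axiomatisable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirsch and Šemrl proved that the class of algebras of binary relations under demonic join and ordinary composition has no finite first-order axiomatisation. We give a proof of about one page. For each $n$ we define a finite algebra that is not representable, by the pigeonhole principle. Any $n$ of its elements lie in a subalgebra whose representation is given by an explicit formula. The only result quoted is the Łoś–Tarski theorem. The same argument proves Andréka's theorem for union and composition.

## 1. The theorem and earlier proofs

For binary relations $R,S$ on a set, write $\operatorname{dom}R=\{x:\exists y\,(x,y)\in R\}$. *Composition* and *demonic join* are

$$
\begin{aligned}
R\,;S&=\{(x,y):\exists z\ \ (x,z)\in R,\ (z,y)\in S\},\\
R\sqcup S&=\{(x,y)\in R\cup S: x\in\operatorname{dom}R\cap\operatorname{dom}S\}.
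\end{aligned}
$$

Note that $R\sqcup S=R\cup S$ whenever $R$ and $S$ have the same domain.

A *representation* of an algebra $(A,+,\circ)$ is an injective map from $A$ to the binary relations on some set that takes $+$ to $\sqcup$ and $\circ$ to composition. The class of representable algebras is denoted $R(\sqcup,;)$. The class $R(\cup,;)$ is defined in the same way, with union in place of $\sqcup$.

> **Theorem** (Hirsch and Šemrl [3, Theorem 9]). No finite set of first-order sentences axiomatises $R(\sqcup,;)$.

This is the central theorem of [3]. That paper also has two separate results on signatures containing demonic meet, which we do not treat.

**Earlier proofs.** The proof in [3] takes a proposition and seven lemmas. It introduces a game on labelled networks, shows that the game characterises representability, and translates winning strategies into first-order sentences. It then builds algebras from odd cycles and gives strategies for both players. I know of no later simplification.

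The corresponding theorem for $R(\cup,;)$ is due to Andréka; see [1, Theorem 3.1]. Its proof constructs non-representable algebras and then builds a representation of their ultraproduct. Hirsch, Mikulás and Stokes [2] deduced from it the analogous result for demonic join with *demonic* composition.

**What is new.** We give a different family of algebras, for which both halves of the argument are direct calculations. The proof uses no games, networks, ultraproducts or step-by-step constructions, and it assumes nothing from [1, 2, 3].

The family comes from one observation. Suppose that any $n+1$ of the relations $R_1,\dots,R_{2n+1}$ have the same union $T$. Then any two pairs in $T$ lie in a common $R_i$, so

$$T\,;T=\bigcup_i\,(R_i\,;R_i).$$

Our algebras are designed to violate this law.

**Borrowed ideas.** As in [1, 3], the obstruction uses a non-distributive semilattice. Two small devices for handling domains, a zero element and a sink point, appear in [3, Lemma 11], where they serve a different theorem. The sink also appears in [2]. Both are verified below. Using non-representable algebras whose subalgebras with few generators are representable is a standard method; see, for example, [5].

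## 2. The proof

Fix $n\ge 1$ and let $U=\{1,\dots,2n+1\}$. Call a subset of $U$ *small* if it has at most $n$ elements.

The algebra $A_n$ consists of the small sets, the set $U$, and one extra element $0$. We call the elements other than $0$ *sets*. We write $e$ for the empty set regarded as an element of $A_n$, so $e\neq0$. For every $a\in A_n$ put

$$a+0=0+a=a,\qquad a\circ0=0\circ a=0.$$

For sets $a,b$ put

$$
a+b=\begin{cases}a\cup b&\text{if }a\cup b\text{ is small},\\ U&\text{otherwise},\end{cases}
\qquad
a\circ b=\begin{cases}e&\text{if }i\ne j\text{ for some }i\in a,\ j\in b,\\ 0&\text{otherwise}.\end{cases}
$$

**Lemma 1.** *The algebra $A_n$ is not representable.*

*Proof.* Suppose that $a\mapsto\bar a$ is a representation. Since $0=a\circ0$ and $a=a+0$,

$$
\operatorname{dom}\bar0=\operatorname{dom}(\bar a\,;\bar0)\subseteq\operatorname{dom}\bar a=\operatorname{dom}(\bar a\sqcup\bar0)\subseteq\operatorname{dom}\bar0 .
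$$

So all the relations $\bar a$ have the same domain, and $+$ is represented by union.

As $0+e=e\ne0$, there is a pair $(x,y)\in\bar e\setminus\bar0$. As $e=U\circ U$, there is a point $z$ with $(x,z),(z,y)\in\overline U$.

Any $n+1$ distinct singletons have sum $U$. Hence each of the pairs $(x,z)$ and $(z,y)$ is missing from at most $n$ of the $2n+1$ relations $\overline{\{i\}}$. Some $\overline{\{i\}}$ therefore contains both pairs. Since $\{i\}\circ\{i\}=0$, we get $(x,y)\in\bar0$, a contradiction. ∎

**Lemma 2.** *Any $n$ elements of $A_n$ lie in a representable subalgebra.*

*Proof.* Let $K$ be the set of those $k$ for which $\{k\}$ is one of the given elements. Then $K$ is small. Let

$$B=A_n\setminus\bigl\{\{i\}:i\in U\setminus K\bigr\}.$$

This contains the given elements. It is a subalgebra, because every product is $0$ or $e$, and a sum equals $\{i\}$ only if one of its summands does.

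Let $X$ consist of all the small sets and two further points $s,t$. Define relations on $X$ by $\theta(0)=\varnothing$ and, for each set $a\in B$,

$$
\theta(a)=\{(s,t)\}\ \cup\ \{(s,I):a\not\subseteq I\}\ \cup\ \{(I,t):a\not\subseteq K\setminus I\},
$$

where $I$ ranges over the small sets. In particular, $\theta(e)=\{(s,t)\}$.

We check that $\theta$ is injective and takes $+$ to union and $\circ$ to composition. The cases involving $0$ are immediate, so let $a,b\in B$ be sets.

*Injectivity.* If $a\not\subseteq b$, then $b$ is small and $(s,b)\in\theta(a)\setminus\theta(b)$.

*Sums.* A small set contains $a+b$ if and only if it contains both $a$ and $b$. Applying this to $I$ and to $K\setminus I$ gives $\theta(a+b)=\theta(a)\cup\theta(b)$.

*Products.* The only paths of length two have the form $s\to I\to t$. So $\theta(a)\,;\theta(b)$ equals $\theta(e)$ if some small $I$ satisfies

$$a\not\subseteq I\quad\text{and}\quad b\not\subseteq K\setminus I,\tag{$*$}$$

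and equals $\theta(0)$ otherwise.

- If $a\circ b=e$, choose distinct $i\in a$ and $j\in b$. Then $I=\{j\}$ satisfies $(*)$.
- If $a\circ b=0$, then either one of $a,b$ is empty, or $a=b=\{k\}$ with $k\in K$. In the first case $(*)$ plainly fails. In the second it fails because $k$ belongs to $I$ or to $K\setminus I$.

Thus $\theta(a)\,;\theta(b)=\theta(a\circ b)$.

To pass from union to demonic join, add a new point $\bot$ and put

$$Z=(X\cup\{\bot\})\times\{\bot\}.$$

For relations $R,S$ on $X$ we have $R\,;Z\subseteq Z$, $\;Z\,;S=\varnothing$ and $Z\,;Z=Z$. Hence $(R\cup Z)\,;(S\cup Z)=(R\,;S)\cup Z$. The map $a\mapsto\theta(a)\cup Z$ is therefore still injective and still takes $+$ to union and $\circ$ to composition. All its values have domain $X\cup\{\bot\}$, so union and $\sqcup$ agree on them. It is a representation of $B$. ∎

We now use the Łoś–Tarski theorem [4, §6.5]: *a first-order sentence whose class of models is closed under substructures is equivalent to a sentence $\forall x_1\dots\forall x_n\,\varphi$ with $\varphi$ quantifier-free.*

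**Proof of the Theorem.** Suppose that $R(\sqcup,;)$ is finitely axiomatisable. It is closed under subalgebras, so it is axiomatised by one sentence $\forall x_1\dots\forall x_n\,\varphi$, with $\varphi$ quantifier-free and $n\ge1$.

By Lemma 2, each $n$-tuple from $A_n$ lies in a representable subalgebra. It satisfies $\varphi$ in that subalgebra, and hence in $A_n$. So $A_n$ satisfies the axiom and is representable, contradicting Lemma 1. ∎

## 3. Remarks

**Conventions.** In [3] the signature may include demonic refinement $\sqsubseteq$, and the operations may be partial. Neither convention affects the Theorem. Refinement is definable by $a\sqsubseteq b\iff a+b=b$, and totality of the operations is a single first-order condition. A finite axiomatisation under either convention would therefore give one under ours.

**Andréka's theorem.** Omit the domain calculation from Lemma 1 and the point $\bot$ from Lemma 2. What remains proves both lemmas for union and composition. So the same algebras show that $R(\cup,;)$ is not finitely axiomatisable.

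**Number of variables.** The last paragraph of the proof applies to all valid sentences $\forall x_1\dots\forall x_n\,\varphi$ at once. Hence neither $R(\sqcup,;)$ nor $R(\cup,;)$ is axiomatised by any set, even an infinite one, of prenex universal sentences with a bounded number of variables.

## References

[1] H. Andréka and Sz. Mikulás, *Axiomatizability of positive algebras of binary relations*, Algebra Universalis **66** (2011), 7–34.

[2] R. Hirsch, Sz. Mikulás and T. Stokes, *The algebra of non-deterministic programs: demonic operators, orders and axioms*, arXiv:2009.12081.

[3] R. Hirsch and J. Šemrl, *Demonic lattices and semilattices in relational semigroups with ordinary composition*, Proc. 36th ACM/IEEE Symposium on Logic in Computer Science (LICS 2021); arXiv:2105.06787.

[4] W. Hodges, *Model Theory*, Cambridge University Press, 1993.

[5] B. Jónsson, *The theory of binary relations*, in: Algebraic Logic, Colloq. Math. Soc. János Bolyai **54**, North-Holland, 1991, 245–292.
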